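\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\rm (\roman{enumi})}}

\newcommand{\id}{{\rm id}}
\newcommand{\cB}{{\mathscr B}}
\newcommand{\cE}{{\mathscr E}}
\newcommand{\cH}{{\mathscr H}}
\newcommand{\cK}{{\mathscr K}}
\newcommand{\cL}{{\mathscr L}}
\newcommand{\cO}{{\mathscr O}}
\newcommand{\cX}{{\mathscr X}}
\newcommand{\Cb}{{\mathbb C}}
\newcommand{\Fb}{{\mathbb F}}
\newcommand{\Rb}{{\mathbb R}}
\newcommand{\WM}{{\rm WM}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\univ}{{\rm u}}
\newcommand{\vtimes}{\mathbin{\overline{\otimes}}}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\dist}{dist}
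\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Tr}{Tr}

\allowdisplaybreaks

\begin{document}

\title{Quantum groups, relative property (T), and weak mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H\to G$ be any morphism of locally compact quantum groups with $G$ $\sigma$-compact.
We show that the pair $(G,H)$ has property (T) if and only if no unitary representation of $G$
with almost invariant vectors is weakly mixing on $H$, and that in this case the distance from a vector
to the $H$-invariant vectors is bounded linearly by its displacement under $G$.
Nothing is assumed about scaling groups or modular elements.
This generalizes a theorem of Jolissaint for pairs of groups, as well as the quantum Bekka--Valette
theorems of Brannan--Kerr and Das--Daws--Salmi, which concern the case $H=G$.
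We also prove versions for pairs of the Kerr--Pichot and Connes--Weiss theorems.
Without $\sigma$-compactness we establish a substitute that is valid for all pairs,
and we show that the theorem itself fails, even for discrete groups.
The counterexample settles a problem recorded by Cornulier.
\end{abstract}

\maketitle

\section{Introduction}

Property (T) has been a relative notion from the beginning. The usual proof that $\SL_3(\Rb)$ has it
passes through the rigidity of $\Rb^2$ inside $\SL_2(\Rb)\ltimes\Rb^2$, a phenomenon which Margulis
formalized as property (T) for pairs \cite{Mar82}. It is also the version for pairs
that enters into Popa's deformation/rigidity theory \cite{Pop06}.
A locally compact group $G$ and a closed subgroup $H$, not necessarily normal, form a pair with property (T) if
every unitary representation of $G$ with almost invariant vectors has a nonzero $H$-invariant vector.

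When $G$ is $\sigma$-compact this requirement can be both weakened and strengthened without altering the notion.
Bekka and Valette showed for $H=G$ that it is enough to ask for a nonzero finite-dimensional subrepresentation,
that is, for the failure of weak mixing \cite{BekVal93}. Jolissaint proved the same for pairs, and showed that
the almost invariant vectors must then themselves be close to $H$-invariant ones \cite{Jol05} (see also \cite{PetPop05,Cor06}).
The weak mixing formulation is the one behind Kerr and Pichot's theorem on generic representations \cite{KerPic08},
and it gives a short route to the Connes--Weiss theorem on strongly ergodic actions \cite{ConWei80,BekHarVal08}.

For locally compact quantum groups the case $H=G$ has been treated in three stages.
Daws, Skalski, and Viselter proved the Bekka--Valette theorem for second countable unimodular discrete quantum groups
with low dual \cite{DawSkaVis17}. Brannan and Kerr proved it for the second countable quantum groups which either have trivial
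scaling group or are nonunimodular \cite{BraKer18}. Das, Daws, and Salmi then dealt with the remaining second countable case,
by showing that finite-dimensional representations of unimodular quantum groups are admissible \cite{DasDawSal19}.
All three papers contain a Kerr--Pichot theorem, and the first two contain a Connes--Weiss theorem for trivial scaling group.
The arguments in \cite{BraKer18,DasDawSal19} rest on Wang's description of property (T) by isolated points
in the spectrum \cite{Wan75}, and they do not adapt to pairs. A pair can have property (T) while the trivial representation of $G$
is far from isolated, and the $H$-invariant vectors need not even form a subrepresentation.
Property (T) for pairs of discrete quantum groups was studied in \cite{FimMukPat17}, but
we know of no quantum version of Jolissaint's theorem in the literature.

Here we prove one for an arbitrary morphism $H\to G$ of locally compact quantum groups.
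If $G$ is $\sigma$-compact then the following are equivalent (Theorem~\ref{T-BV}):
\begin{enumerate}
\item the pair $(G,H)$ has property (T),

\item no unitary representation of $G$ with almost invariant vectors is weakly mixing on $H$,

\item whenever normalized positive-definite functions on $G$ converge to $1$, their restrictions to $H$ do so in norm,

\item there is an $\eta\in L^2(G)$ such that every vector $\xi$ in every unitary representation $U$ of $G$ lies within distance
$\|U(\eta\otimes\xi)-\eta\otimes\xi\|$ of an $H$-invariant vector.
\end{enumerate}
We derive from this a Kerr--Pichot dichotomy for pairs (Theorem~\ref{T-KP}) and a Connes--Weiss theorem for pairs
(Theorem~\ref{T-CW}), both for arbitrary scaling groups.

It is natural to ask whether $\sigma$-compactness can be dropped. For all pairs, (iii) and (iv) are equivalent to a variant of (ii)
in which weak mixing is tested only on the almost invariant vectors (Theorem~\ref{T-general}), and so
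no countability is needed when $H=G$. In general, however, the answer is no.
We construct pairs of discrete groups for which (i) holds but (iii) fails, and for which (ii) holds but (i) fails
(Theorem~\ref{T-counter}). Whether (i) implies (iii) for locally compact groups that are not $\sigma$-compact was left open by Cornulier
(see the remarks after Theorem~2.2.3 of \cite{Cor06}), and the question of extending this equivalence beyond the
$\sigma$-compact case was raised again in \cite{Iba26}.

Our method makes no use of the spectrum or of admissibility. If (iii) fails, then by taking resolvents we obtain
positive-definite functions on $G$ which are close to $1$ and yet almost annihilate some unit vector of $L^2(H)$.
This vector stands in for a group element at which the function is small. In the $\sigma$-compact case we then form an infinite tensor product,
in the spirit of the infinite products of positive-definite functions used by Peterson and Popa \cite{PetPop05}.
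In the general case we run a Baire category argument in the state space. For (iv) we borrow from Skalski and Viselter \cite{SkaVis19}
the device of making a positive-definite function self-adjoint by analytic continuation along the scaling group.

Section~\ref{S-prelim} fixes notation. Section~\ref{S-pd} contains the analysis of positive-definite functions, and
Section~\ref{S-pairs} draws from it the Bekka--Valette and Kerr--Pichot theorems for pairs.
Actions are the subject of Section~\ref{S-actions}, and the counterexamples are built in Section~\ref{S-counter}.

\section{Preliminaries}\label{S-prelim}

Inner products are linear in the first variable, $\omega_{\xi,\zeta}$ is the functional $x\mapsto\langle x\xi,\zeta\rangle$,
and $\omega_\xi=\omega_{\xi,\xi}$. We use leg notation on tensor products.
If a net of nondegenerate representations of a C$^*$-algebra $A$ converges pointwise strongly to a nondegenerate representation,
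then the convergence persists on the multiplier algebra $M(A)$. The same is true of a net of states converging weak$^*$ to a state.
We use these two standard facts freely.

\subsection{Locally compact quantum groups}

We work in the framework of Kustermans and Vaes \cite{KusVae00,KusVae03}. A locally compact quantum group $G$ comes with
a von Neumann algebra $L^\infty(G)$, a coproduct $\Delta$, and a weakly dense sub-C$^*$-algebra $C_0(G)$.
The algebra $L^\infty(G)$ acts standardly on $L^2(G)$, so that every element of the predual $L^1(G)$ has the form $\omega_{\eta,\eta'}$
and every positive one has the form $\omega_\eta$. The unitary antipode $R$ is an involutive $^*$-antiautomorphism of $L^\infty(G)$.
It commutes with the scaling group $\{\tau_t\}_{t\in\Rb}$, which satisfies $\Delta\tau_t=(\tau_t\otimes\tau_t)\Delta$.
The antipode is $R\circ\tau_{-i/2}$.

We call $G$ {\it $\sigma$-compact} if $L^\infty(G)$ has a faithful normal state. For locally compact groups this has its usual meaning.
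It holds whenever $C_0(G)$ is $\sigma$-unital, since $C_0(G)$ then has a countable approximate unit in its Pedersen ideal,
and the compressions of a Haar weight by its terms form a faithful family of normal positive functionals.
In particular it holds when $G$ is {\it second countable}, that is, when $C_0(G)$ is separable.
In that case $L^2(G)$ and $L^1(G)$ are separable as well.

\subsection{Unitary representations}

A {\it unitary representation} of $G$ on $\cH$ is a unitary $U\in L^\infty(G)\vtimes\cB(\cH)$ with
$(\Delta\otimes\id)(U)=U_{13}U_{23}$. Its {\it coefficients} are the elements
$U[\xi,\zeta]=(\id\otimes\omega_{\xi,\zeta})(U)$ of $L^\infty(G)$. They satisfy $\|U[\xi,\zeta]\|\leq\|\xi\|\|\zeta\|$, and
if $\{e_k\}$ is an orthonormal basis of $\cH$ then
\begin{align}\label{E-expand}
U(\eta\otimes\xi)=\sum_k U[\xi,e_k]\eta\otimes e_k .
\end{align}
The tensor product $U\odot V=U_{12}V_{13}$ and the conjugate representation $\overline{U}$ on $\overline{\cH}$ have coefficients
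\begin{align}\label{E-tensor}
\begin{split}
(U\odot V)[\xi\otimes\xi',\zeta\otimes\zeta']&=U[\xi,\zeta]\,V[\xi',\zeta'],\\
\overline{U}[\bar\xi,\bar\zeta]&=R(U[\zeta,\xi]).
\end{split}
\end{align}
Every coefficient lies in the domain of $\tau_{-i/2}$, and
\begin{align}\label{E-antipode}
R\big(\tau_{-i/2}(U[\xi,\zeta])\big)=U[\zeta,\xi]^* .
\end{align}

We abbreviate the universal C$^*$-algebra $C_0^\univ(\widehat{G})$ to $C^*(G)$. By \cite{Kus01} there is a contraction
$\lambda_\univ:L^1(G)\to C^*(G)$ with dense range such that the formula $\pi_U(\lambda_\univ(\omega))=(\omega\otimes\id)(U)$
sets up a bijection between unitary representations $U$ of $G$ and nondegenerate representations $\pi_U$ of $C^*(G)$.
A closed subspace $\cH_0$ is {\it invariant} if $U$ maps $L^2(G)\otimes\cH_0$ into itself.
This is the same as invariance under $\pi_U$, and so it implies that $U$ commutes with the projection onto $L^2(G)\otimes\cH_0$.
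Subrepresentations are restrictions to invariant subspaces. A vector $\xi$ is {\it invariant} if
$U(\eta\otimes\xi)=\eta\otimes\xi$ for all $\eta\in L^2(G)$, and we write $\Inv(U)$ for the space of these vectors.
A net $\{\xi_i\}$ of unit vectors is {\it almost invariant} if $\|U(\eta\otimes\xi_i)-\eta\otimes\xi_i\|\to0$ for all $\eta\in L^2(G)$.
For this background see also Section~1 of \cite{DawSkaVis17}.

Write $P(G)$ for the set of {\it normalized positive-definite functions}, by which we mean the coefficients $\varphi=U[\xi,\xi]$ with $\|\xi\|=1$,
and give it the $\sigma$-weak topology. The formula $\mu(\lambda_\univ(\omega))=\omega(\varphi)$ identifies $P(G)$
homeomorphically with the state space of $C^*(G)$. The latter is a $G_\delta$ in the compact space of contractive positive functionals,
so $P(G)$ is a Baire space. By \eqref{E-tensor} and the use of direct sums, $P(G)$ is closed under products, countable convex combinations, and $R$.
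For $\varphi=U[\xi,\xi]\in P(G)$ and $\eta\in L^2(G)$ we have
\begin{align}\label{E-displacement}
\|(1-\varphi)\eta\|^2\leq\|U(\eta\otimes\xi)-\eta\otimes\xi\|^2=2\,\omega_\eta(\re(1-\varphi)).
\end{align}
Hence a net $\varphi_i=U[\xi_i,\xi_i]$ converges to $1$ in $P(G)$ if and only if it does so strongly, and if and only if $\{\xi_i\}$ is almost invariant.

\subsection{Pairs}

A {\it pair} $(G,H)$ consists of two locally compact quantum groups together with a morphism $H\to G$, that is, a nondegenerate
$^*$-homomorphism $C_0^\univ(G)\to M(C_0^\univ(H))$ which intertwines the coproducts. Closed quantum subgroups give pairs,
as do continuous homomorphisms of locally compact groups. When we write $H=G$ the morphism is the identity.
Each unitary representation $U$ of $G$ has a {\it restriction} $U^H$, which is a unitary representation of $H$ on the same Hilbert space.
We need only the following facts about it (see Section~12 of \cite{Kus01} and \cite{MeyRoyWor12}):
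\begin{enumerate}
\item[(R1)] there is a nondegenerate $^*$-homomorphism $\theta:C^*(H)\to M(C^*(G))$ such that $\pi_{U^H}=\pi_U\circ\theta$ for all $U$,

\item[(R2)] restriction preserves trivial representations, direct sums, and tensor products, and
$((\tau_t\otimes\id)(U))^H=(\tau^H_t\otimes\id)(U^H)$, where $\tau^H$ is the scaling group of $H$.
\end{enumerate}
For $\varphi=U[\xi,\xi]\in P(G)$ put $\varphi^H=U^H[\xi,\xi]$. By (R1) this depends only on $\varphi$, and
$\varphi\mapsto\varphi^H$ is a continuous map from $P(G)$ to $P(H)$. By (R2) it preserves $1$, products, and countable convex combinations.

\begin{definition}\label{D-T}
The pair $(G,H)$ has {\it property (T)} if $\Inv(U^H)\neq\{0\}$ for every unitary representation $U$ of $G$ with almost invariant vectors.
It has {\it strong property (T)} if $\|1-\varphi_i^H\|\to0$ for every net $\{\varphi_i\}$ converging to $1$ in $P(G)$.
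\end{definition}

The second notion is unrelated to Lafforgue's property of the same name. The following form of the mean ergodic theorem shows that it amounts to asking
that almost invariant vectors be asymptotically close to $H$-invariant ones.

\begin{lemma}\label{L-distance}
Let $\varphi=U[\xi,\xi]\in P(G)$ and $d=\dist(\xi,\Inv(U^H))$. Then $d^2\leq\|1-\varphi^H\|\leq2d^2$.
\end{lemma}

\begin{proof}
Put $Y=U^H$ and let $p$ be the projection onto $\Inv(Y)$. Then $Y(1\otimes p)=1\otimes p=(1\otimes p)Y$, so that
$1-\varphi^H=(\id\otimes\omega_{\xi-p\xi})(1-Y)$. This gives the second inequality.

The operators $(\omega\otimes\id)(Y)$, for $\omega$ a normal state of $L^\infty(H)$, form a convex semigroup of contractions.
The element $\zeta$ of least norm in the closure of the orbit of $\xi$ is fixed by this semigroup, and hence belongs to $\Inv(Y)$.
Since $p$ is constant on the orbit, $\zeta=p\xi$. Thus $1-d^2=\langle p\xi,\xi\rangle$ is a limit of numbers $\omega(\varphi^H)$
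with $\omega$ a normal state, and the first inequality follows.
\end{proof}

\section{Weak mixing and positive-definite functions}\label{S-pd}

Throughout this section $(G,H)$ is a fixed pair. We first show how weak mixing can be read from coefficients.
We then produce weak mixing when strong property (T) fails (Propositions~\ref{P-product} and \ref{P-generic})
and a linear estimate when it holds (Proposition~\ref{P-linear}).

\begin{definition}
A unitary representation $Y$ of $H$ on $\cH$ is {\it weakly mixing} if it has no nonzero finite-dimensional subrepresentation,
and {\it stably weakly mixing} if $X\odot Y$ is weakly mixing for every unitary representation $X$ of $H$.
A vector $\xi\in\cH$ is {\it evanescent} for $Y$ if there is a net $\{v_i\}$ of unit vectors in $L^2(H)$ such that
$\|Y[\xi,\zeta]v_i\|\to0$ for all $\zeta\in\cH$.
\end{definition}

Both kinds of weak mixing pass to direct sums, because a nonzero finite-dimensional invariant subspace of a direct sum
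has a nonzero image in some summand. Evanescence is a one-vector version of the classical description of weak mixing by small
matrix coefficients. Related conditions for quantum groups were introduced by Viselter \cite{Vis17}.

\begin{lemma}\label{L-evanescent}
Let $\xi$ be evanescent for a unitary representation $Y$ of $H$. Then the subrepresentation generated by $\xi$ is stably weakly mixing.
In particular, $\xi$ is orthogonal to every finite-dimensional subrepresentation of $Y$.
\end{lemma}

\begin{proof}
We may assume that $\xi$ is cyclic for $Y$, which acts on $\cH$. Let $X$ be a unitary representation of $H$ on $\cK$, put $Z=X\odot Y$, and let
$\cE\subseteq\cK\otimes\cH$ be a finite-dimensional invariant subspace with projection $p$ and orthonormal basis $\{e_k\}$.
Fix $\kappa\in\cK$. By \eqref{E-tensor} we have $\|Z[\kappa\otimes\xi,e]v_i\|\to0$ when $e$ is an elementary tensor, and hence for all $e\in\cK\otimes\cH$.
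Since $1\otimes p$ commutes with $Z$, \eqref{E-expand} gives
\[
\|p(\kappa\otimes\xi)\|^2=\|(1\otimes p)Z(v_i\otimes\kappa\otimes\xi)\|^2=\sum_k\|Z[\kappa\otimes\xi,e_k]v_i\|^2\to0 .
\]
So $\cE$ is orthogonal to $\cK\otimes\xi$.

Let $\cH_0$ be the closed span of the slices $(\kappa^*\otimes1)e$ for $\kappa\in\cK$ and $e\in\cE$, where $\kappa^*=\langle\,\cdot\,,\kappa\rangle$.
Then $\cE\subseteq\cK\otimes\cH_0$ and $\xi\perp\cH_0$. Moreover,
\[
Y_{13}(L^2(H)\otimes\cE)=X_{12}^*Z(L^2(H)\otimes\cE)\subseteq L^2(H)\otimes\cK\otimes\cH_0 .
\]
Slicing the middle leg shows that $\cH_0$ is invariant under $Y$. As $\xi$ is cyclic, $\cH_0=\{0\}$ and therefore $\cE=\{0\}$.
The last assertion follows by projecting a finite-dimensional invariant subspace into the subrepresentation generated by $\xi$.
\end{proof}

For $\varphi\in P(G)$ and $t>0$ consider the resolvent
\begin{align}\label{E-resolvent}
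r_t(\varphi)=(1+t(1-\varphi))^{-1}=\sum_{n=0}^\infty\frac{t^n}{(1+t)^{n+1}}\,\varphi^n .
\end{align}
It is a convex combination of powers of $\varphi$, so it belongs to $P(G)$ and satisfies $r_t(\varphi)^H=r_t(\varphi^H)$.
The advantage of resolvents over powers is that the next lemma needs no normality assumption on $\varphi$.

\begin{lemma}\label{L-small}
Suppose that $(G,H)$ does not have strong property (T). Then for every neighbourhood $\cO$ of $1$ in $P(G)$ and every $\delta>0$
there are a $\psi\in\cO$ and a unit vector $v\in L^2(H)$ such that $\|\psi^Hv\|<\delta$.
\end{lemma}

\begin{proof}
There are a $c>0$ and a net $\varphi_i\to1$ in $P(G)$ with $\|1-\varphi_i^H\|>c$ for all $i$. Fix $t$ with $tc-1>1/\delta$.
Since $1-r_t(\varphi_i)=t\,r_t(\varphi_i)(1-\varphi_i)$ tends to $0$ strongly, there is an $i$ such that $\psi=r_t(\varphi_i)$ lies in $\cO$.
Take a unit vector $w\in L^2(H)$ with $\|(1-\varphi_i^H)w\|>c$ and set $w'=w+t(1-\varphi_i^H)w$.
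Then $\|w'\|>1/\delta$ and $\psi^Hw'=w$, so $v=w'/\|w'\|$ is as required.
\end{proof}

\begin{proposition}\label{P-product}
Suppose that $G$ is $\sigma$-compact and that $(G,H)$ does not have strong property (T). Then there are a unitary representation $V$ of $G$
with a sequence of almost invariant vectors, and unit vectors $v_1,v_2,\dots\in L^2(H)$, such that
\[
\lim_{n\to\infty}\|V^H[\kappa,\kappa']v_n\|=0
\]
for all vectors $\kappa$ and $\kappa'$. In particular $V^H$ is stably weakly mixing. If $G$ is second countable then $V$ can be taken to act on a separable Hilbert space.
\end{proposition}

\begin{proof}
Fix a unit vector $\eta_0\in L^2(G)$ which is separating for $L^\infty(G)$, so that $L^\infty(G)'\eta_0$ is dense in $L^2(G)$.
We recursively choose $\psi_n=U_n[\xi_n,\xi_n]\in P(G)$, with $\xi_n$ a cyclic unit vector for the representation $U_n$ on $\cH_n$,
and unit vectors $v_n\in L^2(H)$ such that
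\begin{enumerate}
\item $\|U_n(\eta_0\otimes\xi_n)-\eta_0\otimes\xi_n\|<2^{-n}$,

\item $\|\psi_n^Hv_j-v_j\|<2^{-n}$ for all $j<n$,

\item $\|\psi_n^Hv_n\|<2^{-n}$.
\end{enumerate}
This is possible by Lemma~\ref{L-small}, because (i) and (ii) hold for all $\psi_n$ in some neighbourhood of $1$,
by \eqref{E-displacement} and the continuity of restriction.

Let $m\geq1$ and let $\cK_m$ be the infinite tensor product of the spaces $\cH_n$, $n\geq m$, with respect to the vectors $\xi_n$.
Say that $\kappa\in\cK_m$ is {\it $r$-local} if it lies in
$\cH_m\otimes\dots\otimes\cH_{r-1}\otimes\xi_r\otimes\xi_{r+1}\otimes\cdots$. The vectors which are $r$-local for some $r$ are dense.
For $N\geq m$ let $V_{m,N}$ be the representation $U_m\odot\dots\odot U_N$, acting on $\cK_m$ trivially in the remaining factors.
If $\kappa$ is $r$-local, $N\geq r$, and $x\in L^\infty(G)'$, then (i) gives
\[
\|(V_{m,N+1}-V_{m,N})(x\eta_0\otimes\kappa)\|\leq2^{-N-1}\|x\|\|\kappa\| .
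\]
So $V_{m,N}$ converges strongly as $N\to\infty$ to an isometry $V_m$.
It follows that $\pi_{V_{m,N}}(a)$ converges strongly for all $a\in\lambda_\univ(L^1(G))$, and hence for all $a\in C^*(G)$.
The limit is a representation $\pi$ of $C^*(G)$ with $\pi(\lambda_\univ(\omega))=(\omega\otimes\id)(V_m)$.
It is nondegenerate because $V_m$ is injective. Thus $V_m$ is the unitary representation of $G$ associated to $\pi$.
The convergence extends to multipliers, so by (R1) the coefficients of $V_{m,N}^H$ converge $\sigma$-weakly to those of $V_m^H$.

Let $\kappa$ and $\kappa'$ be $r$-local unit vectors. For $N\geq r$ we have
$V_{m,N}^H[\kappa,\kappa']=y\,\psi_r^H\cdots\psi_N^H$, where $y$ is a contraction. For $r\leq n\leq N$, (ii) and (iii) then give
\[
\|V_{m,N}^H[\kappa,\kappa']v_n\|\leq\|\psi_n^H\cdots\psi_N^Hv_n\|
\leq\|\psi_n^Hv_n\|+\sum_{j=n+1}^N\|\psi_j^Hv_n-v_n\|\leq2^{1-n}.
\]
Letting $N\to\infty$ we obtain $\|V_m^H[\kappa,\kappa']v_n\|\leq2^{1-n}$ for all $n\geq r$.
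By density, every coefficient $y$ of the restriction of $V=\bigoplus_mV_m$ to $H$ satisfies $\|yv_n\|\to0$.
So all vectors are evanescent for $V^H$, and by Lemma~\ref{L-evanescent} the representation $V^H$ is a direct sum of stably weakly mixing ones.

Finally, the vector $\Xi_m=\xi_m\otimes\xi_{m+1}\otimes\cdots$ satisfies
$\|V_m(x\eta_0\otimes\Xi_m)-x\eta_0\otimes\Xi_m\|\leq2^{1-m}\|x\|$ for $x\in L^\infty(G)'$, so the sequence $\{\Xi_m\}$ is almost invariant for $V$.
If $G$ is second countable then $C^*(G)$ is separable, and hence so is each $\cH_n$.
\end{proof}

For general $G$ the infinite product need not converge, but we can still control a single vector.

\begin{proposition}\label{P-generic}
Suppose that $(G,H)$ does not have strong property (T). Then there is a dense $G_\delta$ subset $D$ of $P(G)$ such that
$\xi$ is evanescent for $U^H$ whenever $\xi$ is a unit vector with $U[\xi,\xi]\in D$.
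\end{proposition}

\begin{proof}
For $\varphi=U[\xi,\xi]\in P(G)$ and a unit vector $v\in L^2(H)$ set
\[
c(\varphi,v)=\sup_{\|\zeta\|\leq1}\|U^H[\xi,\zeta]v\|^2\in[0,1].
\]
We first check that this depends only on $\varphi$ and $v$, and is upper semicontinuous in $\varphi$.
Let $\{w_k\}$ be an orthonormal basis of $L^2(H)$, and put $b_k=\lambda_\univ(\omega_{v,w_k})\in C^*(H)$ and $\xi_k=\pi_{U^H}(b_k)\xi$.
Then $U^H(v\otimes\xi)=\sum_kw_k\otimes\xi_k$, so that $\sum_k\|\xi_k\|^2=1$ and
$c(\varphi,v)=\sup_{\|\zeta\|\leq1}\sum_k|\langle\xi_k,\zeta\rangle|^2$.
For a finite set $F$ of indices let $\Gamma_F$ be the Gram matrix of $\{\xi_k\}_{k\in F}$. Then
\[
\|\Gamma_F\|\leq c(\varphi,v)\leq\|\Gamma_F\|+1-\Tr\Gamma_F ,
\]
and hence $c(\varphi,v)=\inf_F(\|\Gamma_F\|+1-\Tr\Gamma_F)$.
The entries of $\Gamma_F$ are the values at the elements $b_k^*b_l$ of the state of $C^*(H)$ associated to $\varphi^H$,
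so they are continuous functions of $\varphi$. This proves the claim.

The function $c(\varphi)=\inf_vc(\varphi,v)$ is therefore also upper semicontinuous. Put $D=\{\varphi:c(\varphi)=0\}$.
If $U[\xi,\xi]\in D$ then $\xi$ is evanescent for $U^H$. As $D$ is the intersection of the open sets $\{\varphi:c(\varphi)<1/n\}$ and $P(G)$ is a Baire space,
it remains to show that the infimum $m$ of $c$ over a given nonempty open set $\cO\subseteq P(G)$ is zero.

Let $0<\delta<1$. Choose $\varphi=U[\xi,\xi]\in\cO$ and $v$ such that $s=c(\varphi,v)$ is less than $m+\delta$.
By Lemma~\ref{L-small} there are a $\psi=V[\kappa,\kappa]\in P(G)$ and a unit vector $v'\in L^2(H)$ such that
\[
\varphi\psi\in\cO,\qquad\|V^H(v\otimes\kappa)-v\otimes\kappa\|<\delta,\qquad\|\psi^Hv'\|<\delta .
\]
Let $\cH$ and $\cK$ be the spaces of $U$ and $V$, and put $Z=U^H\odot V^H$. Let $\zeta$ be in the unit ball of $\cH\otimes\cK$ and write
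$\zeta=\zeta_0\otimes\kappa+\zeta_1$ with $\zeta_1\perp\cH\otimes\kappa$. Put $y=Z[\xi\otimes\kappa,\zeta]$.
The vector $Z(v\otimes\xi\otimes\kappa)$ lies within $\delta$ of $U^H(v\otimes\xi)\otimes\kappa$, and so
\[
\|yv\|\leq\|U^H[\xi,\zeta_0]v\|+\delta\leq s^{1/2}\|\zeta_0\|+\delta .
\]
On the other hand, \eqref{E-tensor} gives
\[
\|yv'\|\leq\|U^H[\xi,\zeta_0]\psi^Hv'\|+\|\zeta_1\|\leq\delta+\|\zeta_1\| .
\]
Take a unit vector $v''\in L^2(H)$ such that $\omega_{v''}=(\omega_v+s\omega_{v'})/(1+s)$ on $L^\infty(H)$. Then
\[
\|yv''\|^2\leq\frac{s\|\zeta_0\|^2+3\delta+s(\|\zeta_1\|^2+3\delta)}{1+s}\leq\frac{s}{1+s}+3\delta .
\]
Since $\zeta$ was arbitrary, $m\leq c(\varphi\psi,v'')\leq s/(1+s)+3\delta$. Letting $\delta\to0$ we get $m\leq m/(1+m)$, and so $m=0$.
\end{proof}

We turn to the other side of the dichotomy. Define a normal unital positive map $E$ on $L^\infty(G)$ by
\[
E(x)=\int_\Rb\tau_s(x)\,2\sech(2\pi s)\,ds .
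\]
It is faithful, because $s\mapsto\tau_s(x)$ is $\sigma$-weakly continuous.

\begin{lemma}\label{L-KMS}
Let $\varphi\in P(G)$ satisfy $R(\varphi)=\varphi$, and let $t>0$. Then
\[
E(\re(1-r_t(\varphi)))\leq t\,E(\re(1-\varphi)).
\]
\end{lemma}

\begin{proof}
By \eqref{E-antipode} we have $\tau_{-i/2}(\varphi)=\varphi^*$. Thus $z\mapsto\tau_z(\varphi)$ is bounded and $\sigma$-weakly continuous on the strip
$-\frac12\leq\im z\leq0$, is analytic in its interior, and has boundary values $\tau_s(\varphi)$ and $\tau_s(\varphi^*)$.
The harmonic measure of this strip at $-i/4$ has density $\sech(2\pi s)$ on each boundary line. Hence
$\tau_{-i/4}(\varphi)=E(\re\varphi)$, which is a self-adjoint contraction. Call it $k$.
The same argument applies to each power $\varphi^n$, and $\tau_{-i/4}$ is multiplicative on its domain, so $E(\re\varphi^n)=k^n$.
Summing the series \eqref{E-resolvent} we find that
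\[
E(\re r_t(\varphi))=(1+t(1-k))^{-1}\geq1-t(1-k).\qedhere
\]
\end{proof}

\begin{proposition}\label{P-linear}
Suppose that $(G,H)$ has strong property (T). Then there is an $\eta\in L^2(G)$ such that
\begin{align}\label{E-linear}
\dist(\xi,\Inv(U^H))\leq\|U(\eta\otimes\xi)-\eta\otimes\xi\|
\end{align}
for every unitary representation $U$ of $G$ and every vector $\xi$ in its Hilbert space.
\end{proposition}

\begin{proof}
We claim that there is a positive $\omega\in L^1(G)$ such that, for $\varphi\in P(G)$,
\begin{align}\label{E-neighbourhood}
\omega(E(\re(1-\varphi)))\leq1\quad\Longrightarrow\quad\|1-\varphi^H\|\leq\tfrac12 .
\end{align}
If not, choose a counterexample $\varphi_\omega$ for each $\omega$. Along the directed set $L^1(G)^+$ we then have
$E(\re(1-\varphi_\omega))\to0$ $\sigma$-weakly. As $E$ is normal and faithful, the only $\sigma$-weak cluster point of the bounded positive net
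$\{\re(1-\varphi_\omega)\}$ is $0$. So $\varphi_\omega\to1$ by \eqref{E-displacement}, contradicting strong property (T).

Fix such an $\omega$, and choose $\eta$ so that $\omega_\eta=\omega\circ E\circ\frac12(\id+R)$.
Let $\varphi=U[\xi,\xi]$ with $\|\xi\|=1$, and put $\psi=\frac12(\varphi+R(\varphi))$ and
\[
a=\omega(E(\re(1-\psi)))=\omega_\eta(\re(1-\varphi))=\tfrac12\|U(\eta\otimes\xi)-\eta\otimes\xi\|^2 .
\]
Let $t>0$ satisfy $ta\leq1$. By Lemma~\ref{L-KMS} and \eqref{E-neighbourhood} we have $\|1-r_t(\psi^H)\|\leq\frac12$, and therefore
\[
t\|1-\psi^H\|=\|r_t(\psi^H)^{-1}-1\|\leq1 .
\]
It follows that $\|1-\psi^H\|\leq a$. Now $\psi$ is the coefficient of $U\oplus\overline{U}$ at the unit vector $2^{-1/2}(\xi\oplus\bar\xi)$,
so Lemma~\ref{L-distance} yields $\frac12\dist(\xi,\Inv(U^H))^2\leq a$. This is \eqref{E-linear} for unit vectors, and the general case follows by scaling.
\end{proof}

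\section{Weak mixing and property (T) for pairs}\label{S-pairs}

We begin with the statement that holds for every pair.

\begin{theorem}\label{T-general}
For a pair $(G,H)$ of locally compact quantum groups the following are equivalent:
\begin{enumerate}
\item $(G,H)$ has strong property (T),

\item there is an $\eta\in L^2(G)$ for which \eqref{E-linear} holds for all $U$ and $\xi$,

\item no unitary representation $U$ of $G$ has a net of almost invariant vectors each of which is orthogonal to all
finite-dimensional subrepresentations of $U^H$.
\end{enumerate}
If these conditions fail, then for a comeagre set of $\varphi=U[\xi,\xi]$ in $P(G)$ the subrepresentation of $U^H$ generated by $\xi$ is stably weakly mixing.
\end{theorem}

\begin{proof}
The implication (i)$\Rightarrow$(ii) is Proposition~\ref{P-linear}. Under (ii), almost invariant vectors eventually have a nonzero component in $\Inv(U^H)$,
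which gives (iii). If (i) fails then the last assertion holds by Proposition~\ref{P-generic} and Lemma~\ref{L-evanescent}.
Taking a net $U_i[\xi_i,\xi_i]\to1$ in the dense set $D$ of that proposition, we see from the same lemma that the vectors $\xi_i$
in $\bigoplus_iU_i$ violate (iii).
\end{proof}

Our main result is the following. For $H=G$ second countable, the equivalence of (i) and (ii) is the theorem of \cite{BraKer18,DasDawSal19}.
For $H=G$, characterizations of property (T) of the kind in (iv) and (v) are found in \cite{DawSkaVis17}.

\begin{theorem}\label{T-BV}
Let $(G,H)$ be a pair of locally compact quantum groups, and suppose that $G$ is $\sigma$-compact or that $H=G$. Then the following are equivalent:
\begin{enumerate}
\item $(G,H)$ has property (T),

\item there is no unitary representation $U$ of $G$ with almost invariant vectors such that $U^H$ is weakly mixing,

\item there is no unitary representation $U$ of $G$ with almost invariant vectors such that $U^H$ is stably weakly mixing,

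\item $(G,H)$ has strong property (T),

\item there is an $\eta\in L^2(G)$ such that $\dist(\xi,\Inv(U^H))\leq\|U(\eta\otimes\xi)-\eta\otimes\xi\|$ for all unitary representations $U$ of $G$ and all vectors $\xi$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications (v)$\Rightarrow$(i)$\Rightarrow$(ii)$\Rightarrow$(iii) are immediate, and (iv)$\Rightarrow$(v) is Proposition~\ref{P-linear}.
Suppose that (iv) fails. If $G$ is $\sigma$-compact then (iii) fails by Proposition~\ref{P-product}.
If $H=G$, take a net $U_i[\xi_i,\xi_i]\to1$ in the set $D$ of Proposition~\ref{P-generic}, with $\xi_i$ cyclic for $U_i$.
Each $U_i$ is stably weakly mixing by Lemma~\ref{L-evanescent}, so $\bigoplus_iU_i$ violates (iii).
\end{proof}

For a Hilbert space $\cH$ let $\Rep(G,\cH)$ be the set of unitary representations of $G$ on $\cH$, with the topology of pointwise $^*$-strong convergence
of the associated representations of $C^*(G)$. This is the topology used in \cite{BraKer18}. For representations of a C$^*$-algebra, pointwise weak convergence
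implies pointwise $^*$-strong convergence, so it is also the topology of $\sigma$-weak convergence of all coefficients.
Write $\WM_H(G,\cH)$ for the set of $U\in\Rep(G,\cH)$ such that $U^H$ is weakly mixing.

\begin{theorem}\label{T-KP}
Let $(G,H)$ be a pair with $G$ second countable, and let $\cH$ be a separable infinite-dimensional Hilbert space.
Then $\WM_H(G,\cH)$ is nowhere dense in $\Rep(G,\cH)$ if $(G,H)$ has property (T), and is a dense $G_\delta$ otherwise.
\end{theorem}

\begin{proof}
Fix finite sets $F_1\subseteq F_2\subseteq\cdots$ with dense union in $\cH$, and let $\cH_n$ be the span of $F_n$.
To see that $\WM_H(G,\cH)$ is a $G_\delta$ we argue as in Lemma~3.5 of \cite{BraKer18}. The unitary group of $M(C^*(H))$ has the same
invariant subspaces under $\pi_{U^H}$ as $C^*(H)$ does. By the classical criterion for weak mixing of group representations
(\cite{KerLi16}, Theorem~2.23), $U^H$ is therefore weakly mixing if and only if for every $n$ there is a unitary $u\in M(C^*(H))$ with
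$|\langle\pi_{U^H}(u)\xi,\zeta\rangle|<1/n$ for all $\xi,\zeta\in F_n$. For each $n$ this is an open condition on $U$, by (R1).

Suppose that $(G,H)$ does not have property (T), and hence does not have strong property (T).
Let $V$ be the representation on a separable space $\cK$ given by Proposition~\ref{P-product}, with almost invariant vectors $\kappa_n$.
We apply the tensoring argument of \cite{KerPic08}. Given $U\in\Rep(G,\cH)$, choose unitaries $u_n:\cH\otimes\cK\to\cH$ with
$u_n(\xi\otimes\kappa_n)=\xi$ for $\xi\in\cH_n$, and put $U_n=(1\otimes u_n)(U\odot V)(1\otimes u_n^*)$.
Then $U_n\in\WM_H(G,\cH)$ because $V^H$ is stably weakly mixing. For $\xi,\zeta\in\cH_n$ we have
$U_n[\xi,\zeta]=U[\xi,\zeta]V[\kappa_n,\kappa_n]$, and so $U_n\to U$.

Suppose now that $(G,H)$ has property (T), and let $\eta$ be as in Theorem~\ref{T-BV}(v). The set $\cO$ of all $U\in\Rep(G,\cH)$ such that
$\|U(\eta\otimes\xi)-\eta\otimes\xi\|<1$ for some unit vector $\xi$ is open and is disjoint from $\WM_H(G,\cH)$.
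It is also dense. Indeed, given any $U$, the conjugates of $U\oplus1$ by unitaries $\cH\oplus\Cb\to\cH$ which fix $\cH_n$ pointwise
lie in $\cO$ and converge to $U$ as $n\to\infty$.
\end{proof}

\section{Property (T) for pairs and strongly ergodic actions}\label{S-actions}

Let $N$ be a von Neumann algebra with a faithful normal state $\rho$, and let $\Omega\in L^2(N,\rho)$ be the canonical cyclic vector.
An {\it n.s.p.\ action} of $G$ on $(N,\rho)$ is an injective normal unital $^*$-homomorphism $\alpha:N\to L^\infty(G)\vtimes N$
satisfying $(\id\otimes\alpha)\alpha=(\Delta\otimes\id)\alpha$ and $(\id\otimes\rho)\alpha=\rho(\cdot)1$.
Its {\it Koopman representation} is the unitary representation $K$ of $G$ on $L^2(N,\rho)$ determined by
$K^*(\eta\otimes x\Omega)=\alpha(x)(\eta\otimes\Omega)$ (see \cite{Vae01,DawSkaVis17}). Write $K_0$ for its subrepresentation on $\Omega^\perp$.
We call $\alpha$ {\it $H$-ergodic} if $\Inv(K_0^H)=\{0\}$, and {\it $H$-weakly mixing} if $K_0^H$ is weakly mixing.
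Following \cite{DawSkaVis17}, we call $\alpha$ {\it strongly ergodic} if $x_i-\rho(x_i)1\to0$ strongly whenever $\{x_i\}$ is a bounded net in $N$ such that
$(\omega\otimes\id)\alpha(x_i)-x_i\to0$ strongly for every normal state $\omega$ of $L^\infty(G)$.
Since $\Omega$ is separating, strong convergence of bounded nets in $N$ can be tested on $\Omega$.

As in \cite{DawSkaVis17,BraKer18}, actions will come from Vaes's construction on free Araki--Woods factors \cite{Vae05}.
When the scaling group is nontrivial, this construction needs a representation in which the scaling group is implemented. Moreover, the almost invariant vectors
must be controlled by the implementing operator if they are to give a bounded net.

\begin{lemma}\label{L-covariant}
Let $(G,H)$ be a pair without property (T), and suppose that $G$ is $\sigma$-compact or that $H=G$. Then there are a unitary representation $U$ of $G$
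on a Hilbert space $\cK$, an antiunitary involution $J$ on $\cK$, and a one-parameter unitary group $\{Q^{it}\}$ commuting with $J$, such that
\begin{enumerate}
\item $R(U[\xi,\zeta])=U[J\zeta,J\xi]$ and $\tau_t(U[\xi,\zeta])=U[Q^{it}\xi,Q^{it}\zeta]$ for all $\xi,\zeta\in\cK$ and $t\in\Rb$,

\item $U$ has a net of almost invariant vectors $\xi_i$ in the domain of $Q^{1/2}$ with $\sup_i\|Q^{1/2}\xi_i\|<\infty$,

\item $U^H$ is stably weakly mixing.
\end{enumerate}
If $G$ is second countable, we can arrange that $\{Q^{it}\}$ acts on the real Hilbert space of $J$-fixed vectors as a countably infinite multiple of the real regular representation of $\Rb$.
\end{lemma}

\begin{proof}
By Theorem~\ref{T-BV} there is a unitary representation $Y$ of $G$ on some $\cH$ with almost invariant vectors $\zeta_i$ such that $Y^H$ is stably weakly mixing.
Put $X=\overline{Y}\odot Y$, acting on $\cL=\overline{\cH}\otimes\cH$, and define an antiunitary involution of $\cL$ by
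$J_0(\bar\zeta\otimes\xi)=\bar\xi\otimes\zeta$. From \eqref{E-tensor} we get $R(X[\kappa,\kappa'])=X[J_0\kappa',J_0\kappa]$,
first for elementary tensors and then in general.

The unitaries $X_t=(\tau_t\otimes\id)(X)$ are representations of $G$ and depend strongly continuously on $t$.
Let $\cK=L^2(\Rb,\cL)$ and let $U$ be the operator of multiplication by $t\mapsto X_t$ on $L^2(G)\otimes\cK$. This is a unitary representation of $G$ with coefficients
\[
U[f,f']=\int_\Rb\tau_t(X[f(t),f'(t)])\,dt .
\]
Setting $(Jf)(t)=J_0f(t)$ and $(Q^{is}f)(t)=f(t-s)$ we obtain (i).

Fix a unit vector $g\in L^2(\Rb)$ with compactly supported Fourier transform, and put $\xi_i=g\otimes\bar\zeta_i\otimes\zeta_i$.
Then $\|Q^{1/2}\xi_i\|$ is finite and independent of $i$. With $\varphi_i=Y[\zeta_i,\zeta_i]$ we have
$U[\xi_i,\xi_i]=\int|g(t)|^2\tau_t(R(\varphi_i)\varphi_i)\,dt$. This tends to $1$, because $R(\varphi_i)\varphi_i\to1$ and
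$x\mapsto\int|g(t)|^2\tau_t(x)\,dt$ is normal and unital. So (ii) holds.

For $a\in C^*(G)$ the operator $\pi_U(a)$ is multiplication by the strongly continuous function $t\mapsto\pi_{X_t}(a)$.
By nondegeneracy the same holds for multipliers $a$. Hence, by (R1) and (R2), $U^H$ is multiplication by $t\mapsto(\tau_t^H\otimes\id)(X^H)$.
Given a unitary representation $Z$ of $H$, the representation $Z\odot U^H$ is thus multiplication by the strongly continuous field of representations
\[
Z_t=(\tau_t^H\otimes\id)\big((\tau^H_{-t}\otimes\id)(Z)\odot(\overline{Y})^H\odot Y^H\big).
\]
Each $Z_t$ is weakly mixing, since $\tau_t^H\otimes\id$ does not change invariant subspaces.
Suppose that $f_1,\dots,f_d$ is a basis of a nonzero finite-dimensional invariant subspace for $Z\odot U^H$. For each $b\in C^*(H)$ there are scalars $c_{jk}$ such that
$\pi_{Z_t}(b)f_j(t)=\sum_kc_{jk}f_k(t)$ for almost every $t$. As $t\mapsto\pi_{Z_t}(b)$ is bounded and strongly continuous, this identity holds at every common Lebesgue point of
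$f_1,\dots,f_d$. The set of these points has full measure and does not depend on $b$. At such a point $t$ with $f_1(t)\neq0$, the vectors $f_j(t)$
span a nonzero finite-dimensional invariant subspace for $Z_t$. This contradiction proves (iii).

If $G$ is second countable then $\cH$ can be taken separable by Proposition~\ref{P-product}. It is infinite-dimensional by weak mixing, and the last assertion follows.
\end{proof}

\begin{theorem}\label{T-CW}
Let $(G,H)$ be a pair of locally compact quantum groups, and suppose that $G$ is $\sigma$-compact or that $H=G$. Then the following are equivalent:
\begin{enumerate}
\item $(G,H)$ has property (T),

\item every $H$-ergodic n.s.p.\ action of $G$ is strongly ergodic,

\item every $H$-weakly mixing n.s.p.\ action of $G$ is strongly ergodic.
\end{enumerate}
For second countable $G$ it suffices in {\rm (ii)} and {\rm (iii)} to consider actions on one fixed $(N,\rho)$, namely the free Araki--Woods factor of the
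countably infinite multiple of the regular representation of $\Rb$ with its free quasi-free state.
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). Let $\alpha$ be $H$-ergodic, let $\{x_i\}$ be as in the definition of strong ergodicity, and put $\xi_i=x_i\Omega-\rho(x_i)\Omega\in\Omega^\perp$.
For every unit vector $\eta\in L^2(G)$ we have
\[
(\omega_\eta\otimes\id)(K^*)\xi_i-\xi_i=((\omega_\eta\otimes\id)\alpha(x_i)-x_i)\Omega\to0 .
\]
Taking the inner product with $\xi_i$ gives $\|K_0(\eta\otimes\xi_i)-\eta\otimes\xi_i\|\to0$. Since $\Inv(K_0^H)=\{0\}$, Theorem~\ref{T-BV}(v) shows that $\xi_i\to0$.

(ii)$\Rightarrow$(iii). This is trivial.

(iii)$\Rightarrow$(i). Suppose that (i) fails, and take $U$, $J$, $Q$, and $\{\xi_i\}$ from Lemma~\ref{L-covariant}.
Then $JQJ=Q^{-1}$, so $T=JQ^{1/2}$ is a closed antilinear involution with adjoint $T^*=JQ^{-1/2}$.
Let $\ell(\xi)$ denote the left creation operator on the full Fock space of $\cK$, and let $N$ be the von Neumann algebra generated by the operators
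$s(\xi)=\ell(\xi)+\ell(T\xi)^*$ for $\xi$ in the domain $D(T)$. This is the free Araki--Woods algebra of $\{Q^{it}\}$. The vacuum vector $\Omega$ is cyclic and separating for it,
and $\rho=\omega_\Omega$ is the free quasi-free state \cite{Shl97,Vae05}.
We carry out the construction from Section~3 of \cite{Vae05}, with the details since our conventions matter.

Let $\xi\in D(T)$ and $\zeta\in D(T^*)$. Analytic continuation in Lemma~\ref{L-covariant}(i) gives
$\tau_{-i/2}(U[\xi,\zeta])=U[Q^{1/2}\xi,Q^{-1/2}\zeta]$. Applying $R$ and using \eqref{E-antipode} we obtain $U[\zeta,\xi]^*=U[T^*\zeta,T\xi]$, and
replacing $\zeta$ by $T^*\zeta$ turns this into $U[T^*\zeta,\xi]^*=U[\zeta,T\xi]$.
For $\omega\in L^1(G)$ write $a(\omega)=(\omega\otimes\id)(U^*)$ and $\bar\omega(x)=\overline{\omega(x^*)}$. Applying $\omega$ to the last identity yields
$\langle a(\omega)\xi,T^*\zeta\rangle=\langle\zeta,a(\bar\omega)T\xi\rangle$. As this holds for all $\zeta\in D(T^*)$,
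\begin{align}\label{E-T}
a(\omega)\xi\in D(T)\quad\text{and}\quad Ta(\omega)\xi=a(\bar\omega)T\xi .
\end{align}

Let $F$ be the representation of $G$ on the Fock space which is trivial on $\Cb\Omega$ and equals $U_{1,n+1}\cdots U_{13}U_{12}$ on $\cK^{\otimes n}$.
The latter is equivalent to the $n$th tensor power of $U$. Put $\alpha(x)=F^*(1\otimes x)F$.
Then $\alpha(\ell(\xi))=U_{12}^*(1\otimes\ell(\xi))$, and so $(\omega\otimes\id)\alpha(\ell(\xi))=\ell(a(\omega)\xi)$.
Together with \eqref{E-T} this gives
\[
(\omega\otimes\id)\alpha(s(\xi))=s(a(\omega)\xi)\in N
\]
for all $\omega\in L^1(G)$ and $\xi\in D(T)$. Hence $\alpha(N)\subseteq L^\infty(G)\vtimes N$.
Since $F$ is a representation which fixes $\Omega$, the map $\alpha$ is an n.s.p.\ action on $(N,\rho)$ with Koopman representation $F$.
It is $H$-weakly mixing, because all tensor powers of $U^H$ are weakly mixing by Lemma~\ref{L-covariant}(iii).

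The net $x_i=s(\xi_i)$ is bounded by Lemma~\ref{L-covariant}(ii), and for every normal state $\omega$ we have
$((\omega\otimes\id)\alpha(x_i)-x_i)\Omega=a(\omega)\xi_i-\xi_i\to0$. But $\rho(x_i)=0$ and $\|x_i\Omega\|=1$, so $\alpha$ is not strongly ergodic.
The final assertion of the theorem follows from that of Lemma~\ref{L-covariant}.
\end{proof}

\section{The non-$\sigma$-compact case}\label{S-counter}

We show here that the hypothesis in Theorem~\ref{T-BV} cannot be omitted. All groups in this section are discrete, and we use the ordinary notation for their unitary representations.
The idea is to give $H$ uncountably many conjugates. Any finite number of them can be made to move an almost invariant vector, but a randomly chosen one has a positive chance of fixing a nonzero vector.

For $n\geq1$ let $E_n=\Fb_2^n$. Let $I$ be the set of pairs $i=(n,y)$ with $n\geq1$ and $y\in E_n$. For such an $i$ put $m_i=2^n$ and $S_i=\{i\}\times E_n$,
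and let $S$ be the disjoint union of the {\it rows} $S_i$. The groups
\[
K=\bigoplus_{(n,y)\in I}E_n\qquad\text{and}\qquad\Sigma=\prod_{n\geq1}E_n
\]
act on $S$ by $k\cdot(n,y,x)=(n,y,x+k_{(n,y)})$ and $\sigma\cdot(n,y,x)=(n,y+\sigma_n,x)$, and together they generate a group $K\rtimes\Sigma$ of permutations.
Consider the subsets of $S$ as a group under symmetric difference, written additively. Let $V$ be the countable subgroup generated by the finite sets and the set $v_0=\{(i,0):i\in I\}$.
It is invariant under $K\rtimes\Sigma$, since $\Sigma$ fixes $v_0$ and $k\cdot v_0+v_0$ is finite for $k\in K$. Put $L=V\rtimes(K\rtimes\Sigma)$.

Being a countably infinite vector space over $\Fb_2$, the group $K$ is isomorphic to the additive group of $\Fb_2[t]$. It therefore embeds as a group of elementary matrices in
$\Lambda=\SL_3(\Fb_2[t])$. The group $\Lambda$ is a lattice in $\SL_3(\Fb_2((t^{-1})))$ and so has property (T) (\cite{BekHarVal08}, Sections~1.4 and 1.7). Define
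\[
G=L*_K\Lambda .
\]
Let $V_i\subseteq V$ be the group of subsets of $S_i$ of even cardinality. For $\sigma\in\Sigma$ put $H_\sigma=\bigoplus_nV_{(n,\sigma_n)}$, and let $H=H_0$.
Then $H$ is a countable abelian subgroup of $G$, and $H_\sigma=\sigma H\sigma^{-1}$.

\begin{lemma}\label{L-weak}
The pair $(G,H)$ has property (T).
\end{lemma}

\begin{proof}
Let $\pi$ be a unitary representation of $G$ with almost invariant vectors. As $\Lambda$ has property (T), these vectors are asymptotically close to $\Lambda$-invariant ones.
So there is a $K$-invariant unit vector $\xi$ with $\|\pi(v_0)\xi-\xi\|\leq\frac12$. For $k\in K$ the element $w_k=k\cdot v_0+v_0$ of $V$ equals $kv_0k^{-1}v_0$ in $G$, and hence
$\|\pi(w_k)\xi-\xi\|\leq1$. Let $\nu$ be the spectral measure of $\xi$ on the dual group $\widehat{V}$, whose elements take values in $\{\pm1\}$. Then
\begin{align}\label{E-half}
\int\chi(w_k)\,d\nu(\chi)=1-\tfrac12\|\pi(w_k)\xi-\xi\|^2\geq\tfrac12\qquad(k\in K).
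\end{align}
For $\chi\in\widehat{V}$ let $I(\chi)$ be the set of $i\in I$ such that $\chi$ is nontrivial on $V_i$, and put $d(\chi)=\sum_{i\in I(\chi)}1/m_i\in[0,\infty]$.

Let $I_0\subseteq I$ be finite, and choose $k$ uniformly at random among the elements of $K$ supported in $I_0$. For a fixed $\chi$, the number $\chi(w_k)$ is the product over $i\in I_0$ of the independent signs
$\chi(\{(i,0)\}+\{(i,k_i)\})$. The sets $\{(i,0)\}+\{(i,x)\}$ generate $V_i$. So if $i\in I(\chi)$ then the $i$th sign takes both values, and its mean has modulus at most $1-2/m_i\leq e^{-2/m_i}$.
Averaging \eqref{E-half} over $k$ and letting $I_0$ increase to $I$, we obtain
\[
\int e^{-2d(\chi)}\,d\nu(\chi)\geq\tfrac12 .
\]
Since $e^{-2}<\frac12$, the set $\{\chi:d(\chi)<1\}$ has positive measure.

Now choose $\sigma\in\Sigma$ at random, with independent uniform coordinates. The probability that a given $\chi$ is nontrivial on $H_\sigma$ is at most
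\[
\sum_{n\geq1}2^{-n}\,|\{y\in E_n:(n,y)\in I(\chi)\}|=d(\chi).
\]
By Fubini's theorem there is a $\sigma$ such that the characters which are trivial on $H_\sigma$ form a set of positive $\nu$-measure.
Thus $\pi$ has a nonzero $H_\sigma$-invariant vector, and its image under $\pi(\sigma)^{-1}$ is $H$-invariant.
\end{proof}

\begin{lemma}\label{L-not strong}
There is a unitary representation of $G$ with a net of almost invariant vectors which are orthogonal to all $H$-invariant vectors.
\end{lemma}

\begin{proof}
The group $G$ is generated by $\Lambda$, $\Sigma$, $v_0$, and the singletons in $S$, and every finite subset of $\Sigma$ lies in a finite subgroup.
By taking a direct sum, it is therefore enough to do the following. Given a finite subgroup $\Sigma_0\subseteq\Sigma$ and an $n\geq1$, we must find a unitary representation $\pi$ of $G$ and a unit vector $\xi$ such that
\begin{enumerate}
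\item $\xi$ is fixed by $\Lambda$, by $\Sigma_0$, and by all singletons $\{(n',y,x)\}$ with $n'\neq n$,

\item $\|\pi(v_0)\xi-\xi\|^2\leq4|\Sigma_0|2^{-n}$,

\item $\xi$ is orthogonal to all $H$-invariant vectors.
\end{enumerate}

Put $Y=\{\sigma_n:\sigma\in\Sigma_0\}$, a subgroup of $E_n$. Let $\cX$ be the finite collection of subsets of $S$ which consist of exactly one point from each of the rows $S_{(n,y)}$ with $y\in Y$.
Define a representation of $L_0=V\rtimes(K\rtimes\Sigma_0)$ on $\ell^2(\cX)$ by
\[
g\delta_A=\delta_{g\cdot A}\quad(g\in K\rtimes\Sigma_0),\qquad v\delta_A=(-1)^{|v\cap A|}\delta_A\quad(v\in V).
\]
Let $\xi$ be the normalized constant function. It is fixed by $K$, by $\Sigma_0$, and by the singletons in (i).
The proportion of $A\in\cX$ which meet $v_0$ is at most $|Y|2^{-n}$, and this gives (ii).
Each $A\in\cX$ has exactly one point in the row $S_{(n,0)}$, so $H$ acts on $\delta_A$ by a nontrivial character. Hence $\ell^2(\cX)$ has no nonzero $H$-invariant vector,
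and (iii) holds in every representation which contains $\ell^2(\cX)$ as an $L_0$-subrepresentation.

It remains to enlarge this to a representation of $G$ in which $\Lambda$ fixes $\xi$. First induce from $L_0$ to $L$, and write the resulting space as $\cH_0\oplus\cH_1$ with $\cH_0=\Cb\xi$.
Both summands are $K$-invariant. Recursively, for $j\geq1$, induce the representation of $K$ on $\cH_j$ to $\Lambda$ if $j$ is odd and to $L$ if $j$ is even.
The induced space has the form $\cH_j\oplus\cH_{j+1}$, where $\cH_j$ sits over the trivial coset and $\cH_{j+1}$ is its $K$-invariant complement.
On $\bigoplus_{j\geq0}\cH_j$ the group $L$ acts on the blocks $\cH_0\oplus\cH_1$, $\cH_2\oplus\cH_3,\dots$, while $\Lambda$ acts trivially on $\cH_0$ and acts on the blocks
$\cH_1\oplus\cH_2$, $\cH_3\oplus\cH_4,\dots$. The two actions agree on $K$, and so they define the required representation of $G$.
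\end{proof}

\begin{theorem}\label{T-counter}
There are discrete groups $G$ and $G'$ with countable abelian subgroups $H$ and $H'$ such that
\begin{enumerate}
\item $(G,H)$ has property (T) but not strong property (T),

\item $(G',H')$ does not have property (T), although the restriction to $H'$ of every unitary representation of $G'$ with almost invariant vectors has a one-dimensional subrepresentation.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) follows from Lemmas~\ref{L-weak}, \ref{L-not strong}, and \ref{L-distance}.

For (ii), let $H'=H\times\langle z\rangle$ with $z$ of order two, and let $G'=G*_HH'$. If a unitary representation of $G'$ has almost invariant vectors,
then its space of $H$-invariant vectors is nonzero by Lemma~\ref{L-weak}. This space is preserved by $z$, and an eigenvector of $z$ in it spans a one-dimensional subrepresentation of $H'$.

On the other hand, let $\pi$ be the representation of $G$ from Lemma~\ref{L-not strong} and let $p$ be the projection onto its $H$-invariant vectors.
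The unitary $1-2p$ has square $1$ and commutes with $\pi(H)$, so we can extend $\pi$ to $G'$ by setting $\pi(z)=1-2p$.
The almost invariant vectors of that lemma are fixed by $z$, and hence are almost invariant for $G'$.
But $z$ acts as $-1$ on every $H$-invariant vector, so there is no nonzero $H'$-invariant vector.
\end{proof}

\end{document}
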